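\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Sepcanonical systems and gonality of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14H51}
\keywords{Canonical system, nodal curve, gonality, degeneration of curves}

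\begin{abstract}
Ran attached a `sepcanonical system' to a stable curve with first-order
smoothing data, and showed that it is essentially very ample unless the
curve is hyperelliptic. We prove the corresponding dichotomy in every
degree. On any nodal curve $X$ of genus $g$ with a direction of
smoothing we define a finite collection of $g$-dimensional twisted
canonical systems. We show (Theorem \ref{main}) that a divisor imposes
independent conditions on one of them if and only if it is not a limit,
in the given direction, of divisors moving in a pencil. Hence the
collection is essentially $(d-1)$-very ample if and only if $X$ is not
a limit of $d$-gonal curves in that direction. We also determine, on
any subcurve, the part of the limit canonical series common to all
smoothings in the given direction. Finally, the criterion fails for
nets, and for $4\le d\le g-2$ the collection cannot be replaced by a
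single modified Brill--Noether map of the kind Ran constructed for $d=2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A smooth curve has gonality greater than $d$ exactly when its canonical
system is $(d-1)$-very ample, that is, when every subscheme of length
at most $d$ imposes independent conditions on it. On a reducible nodal
curve the dualizing sheaf can fail this test for reasons unrelated to
gonality. For $d=2$ the difficulty was treated by Ran \cite{ran}. He
chooses a smoothing direction, or \emph{azimuth}, at each separating
pair of nodes, and defines a \emph{sepcanonical system} on the pieces
obtained by cutting the curve at its separating nodes and pairs. This
system is part of the limit of the canonical system
\cite[Theorem 5.10]{ran}, and it is essentially very ample unless the
curve is hyperelliptic \cite[Theorem 6.5]{ran}. In \cite{ran2} he
deduces equations for the limits of hyperelliptic curves, and raises
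the case of pencils of higher degree.

This paper proves the dichotomy for all $d$ and all nodal curves, with
no assumption on the dual graph, the components or the position of the
nodes. The main results are Theorem \ref{main}, which is the dichotomy,
and Theorem \ref{fixed}, which computes the largest part of the limit
canonical series that does not depend on the smoothing.

We fix a nodal curve $X$ of genus $g$ and a \emph{direction} on it,
meaning the leading term of the smoothing parameter at each node. A
real function $h$ on the set of components defines a space $W_h$ of
meromorphic differentials by explicit pole, matching and residue
conditions. One always has $\dim W_h\ge g$. Only finitely many of these
spaces have dimension exactly $g$, and they make up the \emph{complete
sepcanonical system}. Theorem \ref{main} says that for an effective
divisor $D$ on the smooth locus, of any degree and spread over any
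number of components, exactly one of the following holds:
\begin{itemize}
\item $D$ imposes independent conditions on some member of the system;
\item $(X,D)$ has a smoothing $(X_t,D_t)$ in the given direction with
$h^0(D_t)\ge2$.
\end{itemize}
It follows that the system is essentially $(d-1)$-very ample if and
only if $X$ has no smoothing in that direction by curves of gonality at
most $d$.

For each subcurve $Y$ there is a distinguished member. By Theorem
\ref{fixed} its restriction to $Y$ is the intersection of the limit
canonical series on $Y$ over all smoothings in the given direction, and
is also the canonical system of an explicit singular model of $Y$. On
the pieces of $X$ that cannot be split by removing $d$ nodes, a
truncation of this one system already detects the limits of pencils of
degree at most $d$ (Theorem \ref{dcomp}). For $d=2$ the bounds on the
pole orders in this truncation are those of \cite{ran}.

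The space $W_h$ is dual to a space of twisted rational functions, so
each failure of $D$ to impose independent conditions produces such a
function. It is usually constant on some components, and then it need
not smooth. The main step (Proposition \ref{alternative}) shows that if
there is a nonzero twisted function for every $h$, then for some $h$
there is one which is nonconstant on every component. We prove this by
passing to a maximal twist, as in Perron's method for the Dirichlet
problem.

One could hope for more: the same criterion for nets, or a single map
of vector bundles degenerating exactly on the limits of pencils. For
$d=2$, \cite{ran2} constructs such a map, up to schemes supported at
separating nodes, and suggests that similar modifications remove the
extraneous boundary components in higher degree. In \S\ref{sharp} we
disprove the first statement, and disprove the second for
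$4\le d\le g-2$. We do not decide whether such a map exists for $d=3$.

Several ingredients have close antecedents. Limits of $d$-gonal curves
are characterized by the existence of admissible covers \cite{HM}; see
\cite{CS} for curves with two components and \cite{Sch} for a recent
treatment of $d=2$ in all characteristics. Our criterion is dual to
this one: it shows that the nonexistence of a cover with a given fibre
and direction is always certified by a single twisted canonical system.
Limit canonical series for nodes in general position were described by
Esteves--Medeiros \cite{EM} for two components and by
Amini--Esteves--Garcez \cite{AEG} for any number. The conditions
defining $W_h$ are of the kind used there, and include the global
residue condition of \cite{BCGGM}. The cycle condition on twisted
functions is that of Benirschke \cite{Ben}, and our Smoothing Lemma is
a variant, with prescribed direction, of the smoothing results of
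\cite{HM,Ben}. Singularities obtained by contracting a smooth component
were used to smooth maps in \cite{RS}. Proposition \ref{alternative} is
analogous to the existence of certificates of tropical independence
\cite[Theorem 1.6]{FJP}, \cite{AGG}, although we do not use those
results. The connectivity argument in Theorem \ref{dcomp} follows the
method of \cite{Cat,CFHR}.

\bigskip\noindent{\bf Nodal curves.}\ \
The ground field is $\C$. Throughout, $X$ is a connected projective
nodal curve of arithmetic genus $g$, not necessarily stable. Its set of
components is $V$, and its normalization is
$\widetilde X=\coprod_{v\in V}C_v$. Subcurves are identified with
nonempty subsets of $V$ and may be disconnected. A \emph{branch} is a
point $a\in\widetilde X$ over a node; it lies on the component $v(a)$,
and $\bar a$ is the other branch of that node. A \emph{cut} is the set
of nodes joining a proper subcurve to its complement. A \emph{divisor}
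on $X$ is always effective and supported on the smooth locus. A space
of differentials \emph{separates} a finite subscheme $D$ if it maps
onto $\omega_X|_D$.

\section{Twisted canonical systems}

This section sets up the twisted canonical systems and their duals, and
relates them to limits of differentials.

\begin{defn}
A \emph{direction} on $X$ assigns to each node $\{a,\bar a\}$ a
positive rational number $\ell_a=\ell_{\bar a}$ and a nonzero element
of $T^*_a\widetilde X\otimes T^*_{\bar a}\widetilde X$. Local
coordinates $x_a,x_{\bar a}$ are \emph{adapted} if this element is
$dx_a\otimes dx_{\bar a}$. A curve with a direction is \emph{directed}.

A \emph{smoothing} of a directed curve $X$ is a proper flat analytic
family $\XX\to\Delta$ over a disc with coordinate $t^{1/N}$, with
special fibre $X$, given near each node by
\[x_ax_{\bar a}=t^{\ell_a},\]
where $x_a,x_{\bar a}$ restrict to adapted coordinates. We shrink
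$\Delta$ and replace $N$ by a multiple whenever convenient.

A divisor $D$ on $X$ is \emph{mobile} if it extends, on some smoothing,
to a family of divisors $D_t$ with $h^0(X_t,D_t)\ge2$ for $t\ne0$. The
directed curve is \emph{$d$-gonal} if it has a smoothing whose smooth
fibres have gonality at most $d$.
\end{defn}

Every one-parameter degeneration of smooth curves to $X$ is a smoothing
for a unique direction, given by the leading terms of its maps to the
deformation spaces of the nodes. Thus a stable curve is a limit of
smooth curves of gonality at most $d$ if and only if it is $d$-gonal
for some direction. A regular middle azimuth in the sense of \cite{ran}
is the ratio of the two tensors at a separating pair of nodes with
equal $\ell$. From now on $X$ is directed and all coordinates are
adapted.

A \emph{twist} is a function $h:V\to\R$. We call $h(v)$ the
\emph{depth} of $v$, and
\[s_a=\frac{h(v(\bar a))-h(v(a))}{\ell_a}=-s_{\bar a}\]
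the \emph{slope} at $a$. Let $X_{\ge m}$ and $X_{>m}$ be the unions of
the components of depth $\ge m$ and $>m$. A \emph{block} is a connected
component of some $X_{\ge m}$, and its \emph{top} is the union of its
components of least depth. Under inclusion the blocks form a tree with
root $X$. For a block $Z\ne X$ let $Z^+$ be its parent and $m(Z)$ the
depth of the top of $Z^+$, so that $Z$ is a connected component of
$X_{>m(Z)}$. Put
\[\partial Z=\{a:\ a\text{ is on the top of }Z^+\text{ and }
\bar a\text{ is on }Z\}.\]
The sets $\partial Z$ are nonempty and partition the branches of
positive slope.

\begin{defn}\label{spaces}
Let $\Lambda_h\subset\bigoplus_a\C((x_a))$ be the closed span of
\begin{enumerate}
\item the monomials $x_a^k$ with $k>s_a$;
\item the elements $x_a^{s_a}+x_{\bar a}^{-s_a}$, for the nodes with
$s_a\in\Z$;
\item the elements $\sum_{a\in\partial Z}x_a^0$, for the blocks $Z\ne X$.
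\end{enumerate}
The \emph{twisted canonical system} $W_h$ is the space of meromorphic
differentials $\alpha$ on $\widetilde X$, regular off the branches,
with $\sum_a\Res_a(\lambda\alpha)=0$ for all $\lambda\in\Lambda_h$.
For a divisor $D$, let $W_h(-D)$ be the subspace vanishing on $D$.

Let $L_h(D)$ be the space of meromorphic functions $f=(f_v)$ on
$\widetilde X$ whose poles off the branches are bounded by $D$ and
whose expansion at the branches lies in $\Lambda_h$. Let $F_h(D)$ be
its image modulo locally constant functions. The \emph{support} of
$f\in F_h(D)$ is the set of $v$ with $f_v$ nonconstant, and $f$ is
\emph{full} if its support is $V$.
\end{defn}

So $\alpha\in W_h$ has pole order at most $\lfloor s_a\rfloor+1$ at
$a$, has matching leading terms at the nodes of integral slope, and has
residues summing to zero on each $\partial Z$. For $h=0$ this is
$H^0(\omega_X)$.

These spaces depend only on the integers $\lfloor s_a\rfloor$ and on
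the ordering of the depths. The twists with given such data form a
rational polyhedral \emph{cell}, invariant under adding constants. In
particular any twist can be replaced by a rational one without changing
the spaces.

Write $f[a,k]$ for the coefficient of $x_a^k$ in $f$.

\begin{lem}\label{explicit}
Let $f$ be a meromorphic function on $\widetilde X$ whose poles off the
branches are bounded by $D$. Its class lies in $F_h(D)$ if and only if
\begin{itemize}
\item[(F1)] $f[a,k]=0$ whenever $k<s_a$ and $k\ne0$;
\item[(F2)] $f[a,s_a]=f[\bar a,-s_a]$ whenever $s_a$ is a nonzero integer;
\item[(F3)] for each closed path in the dual graph, the sum of
$f(\mathrm{exit})-f(\mathrm{entry})$ over its passages through the
components of least depth on the path is zero.
\end{itemize}
\end{lem}

\begin{proof}
Conditions (F1) and (F2) are those imposed by $\Lambda_h$ on the
nonconstant terms. They make $f$ finite at branches of slope $\ge0$, so
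(F3) has a meaning. It remains to add constants to the $f_v$ so that
$f(a)=f(\bar a)$ when $s_a=0$ and $f$ takes one value on each
$\partial Z$. This is a separate problem on the top of each block.
After contracting each child of the block to a point, it is the problem
of integrating a $1$-cochain on a connected graph. The obstruction is
(F3) for the closed paths in the block that meet its top.
\end{proof}

\begin{lem}\label{RR}
For every twist $h$ and divisor $D$,
\[\dim F_h(D)-\dim W_h(-D)=\deg D-g.\]
The image of $W_h$ in $\omega_X|_D$ is the annihilator, under the
residue pairing, of the polar parts along $D$ of the elements of $F_h(D)$.
\end{lem}

\begin{proof}
Let $\beta$ be the number of blocks and $i$ the number of nodes of
integral slope. Let $\Lambda^0$ be the closed span of the monomials (1)
of Definition \ref{spaces}, so that
$\dim\Lambda_h/\Lambda^0=i+\beta-1$. Put
$M=\OO_{\widetilde X}(D-\sum_a(\lfloor s_a\rfloor+1)a)$.
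Since $\lfloor s\rfloor+\lfloor-s\rfloor+2$ is $2$ for $s\in\Z$ and $1$
otherwise, $\chi(M)=\deg D+1-g-i$. Serre duality gives an exact sequence
\[0\to H^0(M)\to L_h(D)\to\Lambda_h/\Lambda^0\to H^1(M)\to W_h(-D)^*\to0.\]
Hence $\dim L_h(D)-\dim W_h(-D)=\deg D-g+\beta$. A locally constant
function lies in $L_h(D)$ exactly when it takes one value on the top of
each block. These functions form a space of dimension $\beta$, and the
formula follows.

By the residue theorem the image of $W_h$ annihilates the space of
polar parts, which is $F_h(D)/F_h(0)$. The formulas for $D$ and for $0$
show that the two dimensions add up to $\deg D$.
\end{proof}

Call $h$ \emph{rigid} if $\dim W_h=g$, or equivalently $F_h(0)=0$. By
Lemma \ref{RR},
\begin{equation}\label{null}
F_h(D)=0\quad\Longleftrightarrow\quad
h\text{ is rigid and }W_h\text{ separates }D.
\end{equation}

\begin{lem}\label{special}
Let $\XX$ be a smoothing and $h$ a rational twist. Let $M_h$ be the
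module of $\alpha\in H^0(\omega_{\XX/\Delta})[1/t]$ such that
$t^{h(v)}\alpha$ is regular along the component $v$, for every $v$.
\begin{enumerate}
\item[(i)] The collections $(t^{h(v)}\alpha|_{C_v})_v$, for
$\alpha\in M_h$, form a $g$-dimensional subspace of $W_h$. If $h$ is
rigid they form all of $W_h$.
\item[(ii)] If $F_h(D)=0$, then $D$ is not mobile.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Over $\C\{t^{1/N}\}$ the module $M_h$ is free of rank $g$, and the
kernel of the restriction map is $t^{1/N}M_h$. So the image has
dimension $g$. At a node write $x=x_a$, $y=x_{\bar a}$, $v=v(a)$,
$\ell=\ell_a$, $s=s_a$ and
\[\alpha=\sum_kc_k(t)\,x^k\frac{dx}x
=-\sum_kc_k(t)\,t^{k\ell}y^{-k}\frac{dy}y.\]
Both $t^{h(v)}c_k$ and $t^{(s+k)\ell}t^{h(v)}c_k$ are regular at $t=0$.
Thus the first vanishes at $t=0$ if $k<-s$, and the two agree if
$k=-s$. This is orthogonality to the elements (1) and (2).

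Let $Z\ne X$ be a block. By Stokes' theorem on $X_t$, the coefficients
$c_0$ sum to zero over the branches $a$ off $Z$ with $\bar a$ on $Z$.
These branches have depth at most $m(Z)$, with equality exactly on
$\partial Z$. Multiplying by $t^{m(Z)}$ and setting $t=0$ gives
orthogonality to (3).

(ii) By (i) and \eqref{null}, for any smoothing the limit of $M_h$
separates $D$. Hence for any extension $D_t$ and small $t\neq0$ the
canonical system of $X_t$ separates $D_t$, that is, $h^0(D_t)=1$.
\end{proof}

\section{Smoothing Lemma}

We next show that a full twisted function can be smoothed in the
prescribed direction. The function is written down on each piece of the
family, and the pieces are then glued so as to preserve it.

\begin{lem}[Smoothing Lemma]\label{smoothing}
Let $h$ be rational and let $f\in L_h(D)$ be nonconstant on every
component. Then there are a smoothing $\XX$, trivialized outside small
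neighbourhoods of the nodes, and functions
$\phi_t\in H^0(X_t,\OO(D))$ for $t\ne0$, such that on the trivialized
part belonging to $v$
\[\phi_t=c_v(t)+t^{h(v)}f_v.\]
In particular $D$ is mobile.
\end{lem}

\begin{proof}
For a block $Z\ne X$ let $f(Z)$ be the value of $f$ on $\partial Z$,
and put
\[c_v(t)=\sum_{Z\ni v,\ Z\ne X}f(Z)\,t^{m(Z)}.\]
Consider a node, with its branches named so that $s=s_a\ge0$. Write
$v=v(a)$, $w=v(\bar a)$, $x=x_a$, $y=x_{\bar a}$, $\ell=\ell_a$. If
$s=0$ then $c_w=c_v$. If $s>0$ and $a\in\partial Z$, the blocks
containing $w$ are those containing $v$, the block $Z$, and possibly
some blocks strictly inside $Z$. So in this case $t^{-h(v)}(c_w-c_v)$
is regular at $t=0$, with value $f(a)$.

On the neck $xy=t^\ell$ define
\[\psi=c_w+t^{h(w)}f_w(y)+t^{h(v)}\sum_{k>s}f[a,k]x^k.\]
It is holomorphic for $t\neq 0$. On an annulus about $|y|=r$, with $r$
small,
\[t^{-h(w)}(\psi-c_w)=f_w(y)+\sum_{k>s}f[a,k]\,t^{(k-s)\ell}y^{-k}.\]
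This is holomorphic in $(y,t^{1/N})$ and equals $f_w$ at $t=0$. On an
annulus about $|x|=r$,
\[t^{-h(v)}(\psi-c_v)=t^{-h(v)}(c_w-c_v)
+\sum_{k\ge-s}f[\bar a,k]\,t^{(s+k)\ell}x^{-k}+\sum_{k>s}f[a,k]x^k.\]
This too is holomorphic. At $t=0$ the middle sum becomes
$f[\bar a,-s]x^s=f[a,s]x^s$ if $s\in\Z$, and zero otherwise. So the
whole expression becomes $f_v$.

Thus for every branch $b$, on a component $u$, the function
$\Psi_b=t^{-h(u)}(\psi-c_u)$ is a deformation of $f_u$ on an annulus
about $|x_b|=r$. Take $r$ so small that the discs $|x_b|\le2r$ are
disjoint, miss $D$, and contain no zero of $df$ except possibly their
centres. By the implicit function theorem there is a unique holomorphic
$\rho_b$, on a slightly smaller annulus and for small $t$, with
\[\rho_b(x_b,0)=x_b,\qquad f_u(\rho_b(x_b,t))=\Psi_b(x_b,t).\]
For small $t$ it is injective in $x_b$. Use the maps $\rho_b$ to glue
the necks to the products $(C_u\setminus\text{discs})\times\Delta$. The
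result is a smoothing of the directed curve $X$. By construction the
functions $\psi$ and $c_u+t^{h(u)}f_u$ agree on the overlaps.
\end{proof}

\section{Maximal twists}

The aim of this section is to produce full twisted functions. We fix a
divisor $D$ of degree $d$, and begin with three lemmas on how $F_h(D)$
depends on $h$.

\begin{lem}\label{change}
Let $f\in F_h(D)$ have support $A$.
\begin{enumerate}
\item[(i)] If $h'\le h$, the function equal to $f$ on the components
where $h'=h$, and constant on the others, lies in $F_{h'}(D)$.
\item[(ii)] If $h'$ is close enough to $h$ and $h'=h$ on $A$, then
$f\in F_{h'}(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma \ref{explicit}, and write $s'_a$ for the slopes of $h'$.

(i) Let $E=\{h'=h\}$. For $a$ on $E$ we have $s_a'\le s_a$, so (F1)
persists. If $\bar a$ is also on $E$, (F2) is unchanged. If it is not,
then $s'_a<s_a$ and both sides of (F2) vanish. Now take a closed path
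on which $h'$ has minimum $m$. If $h$ also has minimum $m$ on it, its
vertices with $h=m$ are exactly its vertices in $E$ with $h'=m$, so the
sum in (F3) is unchanged. Otherwise none of its vertices with $h'=m$
lies in $E$, and the sum is zero.

(ii) For (F1) and (F2) we need only consider $a$ on $A$ with $\bar a$
off $A$. By these conditions for $h$, every nonzero exponent occurring
in $f$ at $a$ is strictly greater than $s_a$, hence also than $s'_a$.
If the minimum of $h'$ on a closed path is attained in $A$, then so is
that of $h$, and at the same vertices of $A$; so the sum in (F3) is
unchanged. If it is not attained in $A$, the sum is zero.
\end{proof}

\begin{lem}\label{gap}
Suppose $\emptyset\ne X_{>m}\ne X$ and $h$ takes no value in the
interval $(m,\,m+(g+1)\max_a\ell_a]$. Then $F_h(0)$ has a nonzero
element supported in $X_{>m}$.
\end{lem}

\begin{proof}
Let $Z$ be a connected component of $X_{>m}$, and $b$ a branch on $Z$
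with $\bar b$ off $Z$. The genus of $Z$ is at most $g$. By Lemma
\ref{RR} on the curve $Z$, the space $F_{h|_Z}((g+1)b)$ has a nonzero
element. Extend it by constants. Every branch leaving $Z$ has slope
$<-(g+1)$, so (F1) and (F2) hold. A closed path not contained in $Z$
has its least depth only outside $Z$, so (F3) holds.
\end{proof}

\begin{lem}\label{degree}
Let $Z\ne X$ be a block, and suppose $f\in F_h(D)$ is nonconstant on
all components of depth $\le m(Z)$. Then
\[\sum_a\max(1,s_a)\le d,\]
the sum being over the branches \emph{entering} $Z$, that is, the
branches $a$ off $Z$ with $\bar a$ on $Z$.
\end{lem}

\begin{proof}
Represent $f$ by an element of $L_h(D)$. At a branch $a$ entering $Z$
the slope is positive and $f$ has ramification index
$k_a\ge\max(1,s_a)$. Put $n(Z)=\deg D|_Z+\sum_ak_a$, and define $n$ in
the same way for the blocks containing $Z$. Since $n(X)=d$, it is
enough by induction to prove $n(Z)\le n(Z^+)$.

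Let $T$ be the top of $Z^+$. The function $f$ is nonconstant on each
component of $T$ and takes one value on $\partial Z$. So
$\sum_{a\in\partial Z}k_a$ is at most the number of its poles on the
normalization of $T$, counted with multiplicity. Apart from $D|_T$,
these poles are at branches $\bar a$ on $T$ with $a$ entering $Z^+$,
and have order at most $s_a\le k_a$. The branches entering $Z$ that are
not in $\partial Z$ also enter $Z^+$, and are distinct from those just
used. Adding up gives $n(Z)\le n(Z^+)$.
\end{proof}

\begin{defn}
For $B\subset V$, a twist $h$ is \emph{$B$-null} if $F_h(D)$ has no
nonzero element with support contained in $B$.
\end{defn}

\begin{prop}\label{maximal}
Let $B\subsetneq V$ and let $h_0$ be $B$-null.
\begin{enumerate}
\item[(i)] Among the $B$-null twists equal to $h_0$ off $B$ there is a
greatest one, $h$.
\item[(ii)] For every $f\in F_h(D)$ there are a twist $h'\ge h$,
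arbitrarily close to $h$, and $f'\in F_{h'}(D)$, such that $h'=h$ and
$f'=f$ off $B$, and $\supp f'\supset B$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\mathcal N$ be the set of twists in question. It is bounded
above by Lemma \ref{gap}: a twist with a very large value has a large
gap above its values off $B$. It is stable under pointwise maximum, by
Lemma \ref{change}(i).

It is also closed. Indeed, suppose $0\ne f\in F_{h_1}(D)$ has support
$A\subset B$, and let $h_2$ be close to $h_1$. Put
$c=\max_A(h_2-h_1)$. The twist $h_3=\max(h_1,h_2-c)$ is close to $h_1$
and equal to it on $A$, so $f\in F_{h_3}(D)$ by Lemma
\ref{change}(ii). Since $h_2-c\le h_3$, with equality somewhere on $A$,
Lemma \ref{change}(i) shows that $h_2-c$ is not $B$-null. Hence neither
is $h_2$.

So $\{h\in\mathcal N:h\ge h_0\}$ is compact and stable under maximum.
It has a greatest element, which is also the greatest element of
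$\mathcal N$.

(ii) We enlarge the support in steps, starting from $(h',f')=(h,f)$. At
each step put $A=B\setminus\supp f'$. We maintain the property that
$h'-h$ attains its maximum value $c$ at every vertex of $A$.

Suppose $A\ne\emptyset$. Let $h''=h'+\epsilon\one_A$, with $\epsilon>0$
so small that $f'\in F_{h''}(D)$, by Lemma \ref{change}(ii). By
maximality of $h$, there is a nonzero $u\in F_{h+\epsilon\one_A}(D)$
supported in $B$. Its part off $A$ lies in $F_h(D)$ by Lemma
\ref{change}(i), and so vanishes because $h$ is $B$-null. Thus $u$ is
supported in $A$. Now
\[h''-c\le h+\epsilon\one_A,\quad\text{with equality on }A.\]
By Lemma \ref{change}(i), $u\in F_{h''-c}(D)=F_{h''}(D)$. Replace
$(h',f')$ by $(h'',f'+u)$. This changes nothing off $B$, makes $A$
strictly smaller, and preserves the stated property. The process ends
after at most $|B|$ steps, and each $\epsilon$ may be as small as we
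wish.
\end{proof}

\begin{prop}\label{alternative}
If $F_h(D)\ne0$ for every twist $h$, then some $F_h(D)$ has a full
element.
\end{prop}

\begin{proof}
Every twist is $\emptyset$-null, and by hypothesis none is $V$-null.
Choose $B$ maximal among the sets that admit a null twist. Pick
$v\notin B$ and put $P=V\setminus(B\cup\{v\})$. Take a $B$-null twist
vanishing at $v$, and raise its values on $P$ to a large constant
$M>d\sum_a\ell_a$. It remains $B$-null by Lemma \ref{change}(i). Let
$h$ be the greatest $B$-null twist with these values off $B$.

By the choice of $B$, the twist $h$ is not $(B\cup\{v\})$-null. So
there is $f\in F_h(D)$ with $v\in\supp f\subset B\cup\{v\}$.
Proposition \ref{maximal}(ii) gives $f'\in F_{h'}(D)$ with support
exactly $B\cup\{v\}$, where $h'(v)=0$ and $h'=M$ on $P$.

Suppose $P\ne\emptyset$. Follow a simple path from $v$ towards $P$, and
stop at the first vertex where $h'\ge M$. Every branch by which this
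path leaves a vertex has depth less than $M$, and $f'$ is nonconstant
on all components of depth less than $M$. If such a branch has positive
slope, it belongs to some $\partial Z$ with $m(Z)<M$, so its slope is
at most $d$ by Lemma \ref{degree}. Hence $M\le d\sum_a\ell_a$, a
contradiction. Therefore $P=\emptyset$ and $f'$ is full.
\end{proof}

\section{Complete sepcanonical system}

We now define the limiting object, and show that on each subcurve it
captures exactly the differentials which are limits in every smoothing.

\begin{defn}
The \emph{complete sepcanonical system} of the directed curve $X$ is
the collection of the spaces $W_h$ with $h$ rigid. It \emph{separates}
a divisor if one of its members does.
\end{defn}

By Lemma \ref{gap} the rigid twists are bounded modulo constants. They
therefore lie in finitely many cells, and the collection is finite. By
Lemma \ref{special}, each member is a limit of the canonical system in
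every smoothing.

Fix a subcurve $Y$ and put $B=V\setminus Y$. The notion of a $B$-null
twist is the same for all divisors $D$ on $Y$, including $D=0$. For
small $\epsilon>0$ the twist $\epsilon\one_B$ is $B$-null, because its
slopes allow no poles. Let $h_Y$ be the greatest $B$-null twist
vanishing on $Y$. It is positive on $B$. So an element of $F_{h_Y}(0)$
has no poles on $Y$, is supported in $B$, and vanishes. Thus $h_Y$ is
the greatest rigid twist vanishing on $Y$. Put
\[S_Y=W_{h_Y}|_Y.\]

For the twist $h_Y$, the top of $X$ is $Y$, and the children of $X$ are
the connected components $Z$ of the complementary curve. We call the
branches in these sets $\partial Z$ the \emph{marks} of $Y$. For each
such $Z$ put $E_Z=\sum_{a\in\partial Z}\lfloor s_a\rfloor\bar a$, a
divisor on the curve $Z$, and
\[A_Z=\Big\{\sum_{a\in\partial Z,\ s_a\in\Z}u[\bar a,-s_a]\,x_a^{s_a}
\ :\ u\in F_{h_Y|_Z}(E_Z)\Big\},\]
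\[R_Z=\C\cdot1+A_Z+\prod_{a\in\partial Z}x_a^{\lfloor s_a\rfloor+1}\C[[x_a]]
\ \subset\ \prod_{a\in\partial Z}\C[[x_a]].\]
Since $s_a>0$, this is a local subring. Let $Y^\sharp$ be the connected
curve obtained from $Y$ by replacing each $\partial Z$ by one point
with complete local ring $R_Z$. Directly from Definition \ref{spaces},
\begin{equation}\label{restrict}
L_{h_Y}(D)|_Y=H^0(Y^\sharp,\OO(D))\qquad\text{for every divisor $D$ on $Y$.}
\end{equation}
Sections of $\omega_{Y^\sharp}$ will be viewed as Rosenlicht
differentials, that is, as meromorphic differentials on the
normalization orthogonal to all the local rings.

Finally, for a smoothing $\XX$, let $\Lim_Y(\XX)$ be the
$g$-dimensional space of restrictions to $Y$ of those elements of
$H^0(\omega_{\XX/\Delta})[1/t]$ that are regular along the components
of $Y$. For irreducible $Y$ this is the usual aspect on $Y$ of the
limit canonical series.

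\begin{thm}\label{fixed}
For every directed nodal curve $X$ and every subcurve $Y$,
\[S_Y\ =\ H^0(\omega_{Y^\sharp})\ =\ \bigcap_{\XX}\Lim_Y(\XX),\]
the intersection being over all smoothings in the given direction.
\end{thm}

\begin{proof}
A finite-dimensional space of differentials on $Y$, regular off the
branches, injects into $\omega_X|_D$ when $D$ has large degree on every
component of $Y$. So it suffices to compare the images of the three
spaces in $\omega_X|_D$ for such $D$. By Lemma \ref{RR},
\eqref{restrict} and Serre duality on $Y^\sharp$, the images of $S_Y$
and of $H^0(\omega_{Y^\sharp})$ both equal the annihilator of the polar
parts of $F_{h_Y}(D)$. This proves the first equality.

Lemma \ref{special}(i), applied to a rational twist vanishing on $Y$ in
the cell of $h_Y$, gives $S_Y\subset\Lim_Y(\XX)$ for every $\XX$.

Conversely, let $\alpha$ lie in every $\Lim_Y(\XX)$. As $D$ is large, a
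general $f\in F_{h_Y}(D)$ is nonconstant on every component of $Y$. By
Proposition \ref{maximal}(ii) there is a full $f'\in F_{h'}(D)$ with
$f'=f$ and $h'=0$ on $Y$, and we may take $h'$ rational. Let
$(\XX,\phi_t)$ be given by Lemma \ref{smoothing}. On this smoothing,
$\alpha$ is the limit on $Y$ of holomorphic differentials $\alpha_t$.
The residue theorem on $X_t$ gives
\[0=\sum_{p\in D}\Res_p(\phi_t\alpha_t)=\sum_{p\in D}\Res_p(f\alpha_t).\]
Letting $t\to0$, we see that $\alpha|_D$ annihilates the polar part of
a general $f$, and hence of every $f$. So it lies in the image of $S_Y$.
\end{proof}

\begin{example}
Suppose $Z$ is smooth of positive genus. Its depth for $h_Y$ is the
least $m$ with
$h^0(Z,\sum_{a\in\partial Z}\lfloor m/\ell_a\rfloor\bar a)\ge2$.

If $\partial Z=\{a\}$, then $s_a$ is the first positive nongap $b$ of
$Z$ at $\bar a$, and $R_Z=\C+x_a^b\C[[x_a]]$. The condition on $S_Y$ is
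a pole of order at most $b$ with zero residue. The system of \cite{ran}
allows order $\min(b,3)$, whereas $b=g(Z)+1$ at a general point.

If $\partial Z=\{a_1,a_2\}$, with $\ell_{a_1}=\ell_{a_2}$ and
$h^0(\bar a_1+\bar a_2)=2$, then $R_Z$ is the ring of a tacnode. The
conditions on $S_Y$ are then the residue and azimuthal conditions of
\cite{ran}.
\end{example}

\section{Gonality: general case}

This section contains the dichotomy, first for arbitrary divisors and
then in a sharper form on highly connected subcurves.

Points that specialize to a node are handled by inserting lines. Given
a node and a rational number $0<\lambda<\ell_a$, replace the node by a
$\PP^1$ with coordinate $z$. Give the two new nodes the numbers
$\lambda$ and $\ell_a-\lambda$, and the adapted coordinates
$(x_a,z^{-1})$ and $(z,x_{\bar a})$. A \emph{subdivision} of $X$ is a
directed curve obtained by finitely many such steps, possibly none.
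Blowing up $(x_a,t^\lambda)$, with $z=x_a/t^\lambda$, turns a smoothing
of $X$ into a smoothing of the subdivision. Conversely, contracting the
line in a smoothing of the subdivision gives a smoothing of $X$, since
the parameters of the two nodes multiply.

\begin{defn}
The complete sepcanonical system of $X$ is \emph{essentially
$(d-1)$-very ample} if, on every subdivision of $X$, the complete
sepcanonical system separates every divisor of degree at most $d$.
\end{defn}

\begin{thm}\label{main}
Let $X$ be a directed nodal curve.
\begin{enumerate}
\item[(a)] For every divisor $D$ on $X$, exactly one of the following holds:
\begin{enumerate}
\item[(i)] the complete sepcanonical system separates $D$;
\item[(ii)] $D$ is mobile.
\end{enumerate}
Case (ii) holds if and only if some $F_h(D)$ has a full element.
\item[(b)] For every $d\ge1$, the complete sepcanonical system is
essentially $(d-1)$-very ample if and only if $X$ is not $d$-gonal.
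\end{enumerate}
\end{thm}

\begin{proof}
(a) If (i) fails, then $F_h(D)\ne0$ for all $h$ by \eqref{null}, so
there is a full element by Proposition \ref{alternative}. If there is a
full element, then (ii) holds by Lemma \ref{smoothing}. If (ii) holds,
then (i) fails by Lemma \ref{special}(ii) and \eqref{null}.

(b) By (a), we must show that $X$ is $d$-gonal if and only if some
subdivision carries a mobile divisor of degree at most $d$. The `if'
part follows by contraction. Conversely, let $\XX$ be a smoothing by
curves of gonality at most $d$. In the relative Hilbert scheme of
length $d$, which is proper over $\Delta$, the subschemes not separated
by the canonical system form a closed subset mapping onto $\Delta$.
After a base change we obtain divisors $D_t$ with $h^0(D_t)\ge2$ that
are sums of sections. A section through a node has
$x_a=t^\lambda\cdot(\text{unit})$ with $0<\lambda<\ell_a$. After
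subdividing at all these $\lambda$, the limit of $D_t$ lies in the
smooth locus and is mobile.
\end{proof}

\begin{cor}
Whether a divisor of degree at most $d$ on $X$ is mobile depends only
on the direction at the nodes that belong to a cut of at most $d$ nodes.
\end{cor}

\begin{proof}
If $F_h(D)$ has a full element, then by Lemma \ref{degree} every node
of nonzero slope belongs to such a cut. The conditions at a node of
slope zero do not involve the direction.
\end{proof}

Fix $d\ge2$. Call two components equivalent if no cut of at most $d$
nodes has them on opposite sides, and call the equivalence classes the
\emph{$d$-components} of $X$. They may be disconnected, as for two
lines joined by three elliptic bridges when $d=2$. The $2$-components
of \cite{ran} are the connected components of ours.

Let $Y$ be a $d$-component. For a mark $a\in\partial Z$ put
\[n_a=\max(1,\ d+2-|\partial Z|).\]
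Let $S_Y^d\subset S_Y$ be the subspace with pole order at most $n_a$ at
each mark. By Theorem \ref{fixed}, $S^d_Y=H^0(\omega_{Y^d})$, where the
curve $Y^d$ is defined like $Y^\sharp$ using the rings
\[R^d_Z=R_Z+\prod_{a\in\partial Z}x_a^{n_a}\C[[x_a]].\]

\begin{thm}\label{dcomp}
Let $Y$ be a $d$-component of a directed nodal curve $X$.
\begin{enumerate}
\item[(i)] A divisor $D$ on $Y$ of degree at most $d$ is separated by
$S_Y^d$ if and only if it is not mobile on $X$.
\item[(ii)] If $X$ is not $d$-gonal, $S_Y^d$ separates every subscheme
of $Y$ of length at most $d$ disjoint from the marks, including those
meeting nodes of $Y$.
\item[(iii)] If $d=2$ and $X$ is stable and not $2$-gonal, $S_Y^2$ maps
onto every quotient of $\omega_{Y^2}$ of length at most $2$.
\end{enumerate}
\end{thm}

\begin{proof}
If $S_Y^d$ separates $D$, so does $W_{h_Y}$, and $D$ is not mobile. For
the remaining assertions, suppose $S_Y^d$ does not map onto a quotient
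$Q$ of $\omega_{Y^d}$ of the kind considered in (i), (ii) or (iii).

The curve $Y^d$ has at most two branches at each point of the support
of $Q$. This is clear in (i) and (ii). In (iii), suppose
$|\partial Z|\ge3$. A spanning tree of the dual graph of $Z$ then has a
vertex joined to $Y$ by three edge-disjoint paths. A cut of at most two
nodes has all of $Y$ on one side, so it has that vertex on the same
side. The vertex thus belongs to $Y$, which is absurd.

Write $\OO=\OO_{Y^d}$, and let $\mathcal G$ be the kernel of
$\omega_{Y^d}\to Q$. The sheaf
$\mathcal Hom(\mathcal G,\omega_{Y^d})$ contains $\OO$, with quotient
of the same length and support as $Q$. By duality it has a global
section $f\notin\C$. For general $c\in\C$ put $\varphi=1/(f-c)$. Its
poles are simple and lie away from the branches; let $e$ be their
number. Call a singular point of $Y^d$ \emph{bad} if
$\varphi\notin\OO$ there. Bad points lie in the support of $Q$; let
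$\delta$ be their number. Multiplication by $f-c$ identifies
$\OO+\OO\varphi$ with $\OO+\OO f$. Comparing Euler characteristics gives
\begin{equation}\label{count}
e+\delta\le d.
\end{equation}

We claim that $\varphi$ is nonconstant on every component of $Y$.
Otherwise it is identically $c'$ on some component. Let $Y_0$ be the
union of the components where $\varphi\equiv c'$, and $Y_1\ne\emptyset$
the union of the others. Consider the cut of $X$ defined by the union
of $Y_0$ and all the $Z$ meeting it. Each of its nodes has a branch $a$
on $Y_1$ lying over a point of $Y^d$ through which $Y_0$ passes. If
that point is not bad then $\varphi(a)=c'$, and there are at most $e$
such branches. A bad point has at most two branches, so it accounts for
at most one $a$. By \eqref{count} the cut has at most $d$ nodes. It
separates $Y_0$ from $Y_1$, a contradiction.

Next, if the point $\partial Z$ is not bad, then $\varphi\in R_Z$.
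Indeed, the ramification indices $k_a$ of $\varphi$ on $\partial Z$
have sum at most $d$, so $k_a<n_a$. Write $\varphi=r+r'$ with
$r\in R_Z$ and $r'$ of order at least $n_a$ at each $a$. Then $r$ also
has index $k_a$ at $a$. So $s_a\le k_a<n_a$ for every $a$, and
$r'\in R_Z$.

In case (i) there are no bad points, so $f=c+1/\varphi$ lies in
$H^0(Y^\sharp,\OO(D))$. By \eqref{restrict} and Proposition
\ref{maximal}(ii) it extends to a full twisted function. Hence $D$ is
mobile.

In case (ii) the bad points are nodes of $Y$ with
$\varphi(a)\ne\varphi(\bar a)$. Subdivide $X$ once at each of them and
add the new lines to $Y$. This does not affect $B$-nullity or the rings
$R_Z$. Extend $\varphi$ to each line by a function of degree one with
the required values at the two ends. As in case (i), its polar divisor
is mobile. That divisor has degree $e+\delta\le d$, so $X$ is $d$-gonal.

In case (iii) the same argument applies if $\delta=0$. Otherwise
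$e=\delta=1$, and $\varphi$ is an isomorphism from the normalization of
$Y$ to $\PP^1$. Every singular point of $Y^2$ is then bad, so there is
only one. On the other hand every $\partial Z$ gives a singular point.
This is clear if $|\partial Z|=2$. If $\partial Z=\{a\}$, it is enough
to show $s_a\ge2$. If $s_a<2$, Proposition \ref{maximal}(ii) applied to
the zero function gives a full twisted function on $Z$ with at most a
simple pole at $\bar a$. Then the point $\bar a$ is mobile on $Z$, so
$Z$ has genus $0$, against stability. We conclude that $Y$ is a single
rational component carrying at most two branches, again against
stability.
\end{proof}

\begin{rem}
For $d=2$ the bound $n_a$ is $3$ at a separating node and $2$ at a
separating pair, as in \cite{ran}. Part (iii) is the counterpart of the
essential very ampleness in \cite[Theorem 6.5]{ran}. Stated on $Y^2$,
it needs no exceptional subschemes.
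\end{rem}

The case $Y=X$ extends \cite[Proposition 2.13]{ran} to all degrees.

\begin{cor}
A nodal curve with no cut of at most $d$ nodes is a limit of smooth
curves of gonality at most $d$ if and only if $\omega_X$ is not
$(d-1)$-very ample. It is then $d$-gonal in every direction.
\end{cor}

\begin{proof}
`Only if' follows from properness of the relative Hilbert scheme. The
rest is Theorem \ref{dcomp}(ii), since $S_X^d=H^0(\omega_X)$.
\end{proof}

\section{Sharpness}\label{sharp}

We close by showing that three natural strengthenings of Theorem
\ref{main} are false. In this section $X=Y\cup Z$ has two smooth
components, with $p\in Y$ glued to $q\in Z$. Up to a constant a twist
is given by its slope $s$ at $p$, and we write $F_s(D)$. Condition (F3)
is vacuous.

\begin{example}[The twist must depend on moduli]\label{moduli}
Let $D\subset Y$ have $h^0(Y,D)=2$. Let $k$ be the ramification index
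of its pencil at $p$, and $b$ the first positive nongap of $Z$ at $q$.
From (F1) and (F2),
\[F_s(D)=0\quad\Longleftrightarrow\quad k\le s\le b\ \text{ and }\ k<b.\]
In degree $2$, with $g(Z)>0$, the slope $s=2$ used in \cite{ran} works
whenever any slope does. In degree $3$, both $(k,b)=(1,2)$ and
$(k,b)=(3,4)$ occur with $g(Y)=2$ and $g(Z)=3$, and no slope works for
both. So the twist cannot be chosen from the combinatorial type alone.
\end{example}

\begin{example}[Nets]
Let $Y$ be elliptic, $Z$ hyperelliptic of genus at least $6$, and $q$ a
Weierstrass point. Let $D$ consist of five distinct points of
$Y\setminus\{p\}$, no two of which have sum equivalent to $2p$. Let $u$
be a function on $Z$ with a double pole at $q$ and no other pole.

Then $\dim F_s(D)\ge2$ for every $s$. For $s<3$ use $H^0(Y,D-3p)$, and
for $s>4$ use $u$ and $u^2$. For $3\le s\le4$ use $u$ and a nonzero
element of $H^0(Y,D-4p)$, the latter matched with a multiple of $u^2$
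if $s=4$. So $D$ imposes at most $\deg D-2$ conditions on every member
of the complete sepcanonical system.

However, $D$ is not a limit of divisors with $h^0(D_t)\ge3$. On a
smooth curve of genus at least $7$ a net of degree $5$ is not
birational, so it defines a double cover of a conic. Then $D_t$ would
contain a hyperelliptic pair, and some two points of $D$ would form a
mobile divisor. Example \ref{moduli} with $(k,b)=(1,2)$ excludes this.
\end{example}

The \emph{Brill--Noether map} on the relative Hilbert scheme of length
$d$ is the evaluation map of vector bundles with fibres
$H^0(\omega_{X_t})\to\omega_{X_t}|_{D_t}$.

\begin{thm}\label{nomap}
Let $4\le d\le g-2$. There are a stable curve $X$ of genus $g$ with one
node, and a divisor $D$ of degree $d$ on it, with the following
property. Let $H$ be a neighbourhood of $D$ in the relative Hilbert
scheme of a versal deformation of $X$. If a map of vector bundles on
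$H$ is isomorphic to the Brill--Noether map off the boundary, then its
degeneracy locus has an irreducible component contained in the boundary.
\end{thm}

We use the following standard facts \cite[\S A2.6]{Eis}. Consider a
$k\times n$ matrix, $k\le n$, with entries in the maximal ideal of a
regular local ring. Its ideal of maximal minors has codimension at most
$n-k+1$. If equality holds, the Eagon--Northcott complex is a minimal
free resolution of the quotient. The quotient is then Cohen--Macaulay,
and the ideal needs exactly $\binom nk$ generators.

\begin{proof}
Put $c=g-d+1\ge3$. Let $Z$ be hyperelliptic of genus $3$ and $q$ a
Weierstrass point. Let $Y\to\PP^1$ be a four-sheeted cover of genus
$g-3$, totally ramified at $p$ and simply branched elsewhere. Then
$h^0(2p)=1$, for otherwise the cover would be a composite of two double
covers and would have a second non-simple branch point. Let
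$D=D_4+E$, with $D_4$ a general fibre and $E$ general of degree $d-4$.
As $d-2\le g(Y)$, we have $h^0(D-2p)=h^0(2p+E)=1$.

\emph{Equations.} Construct the versal family by plumbing $xy=t$ in
versal families of $(Y,p)$ and $(Z,q)$. Then
$H=H_Y\times H_Z\times\Delta$, where $H_Y$ parametrizes triples
$(Y,p,D)$ and $H_Z$ pairs $(Z,q)$. We work at its origin. Let
$\theta_1,\dots,\theta_{g-3}$ be the holomorphic differentials on $Y$
normalized by their $A$-periods. For $k\ge1$ let $\eta_k$ be the
differential on $Y$ with only pole $x^{-k-1}dx$ at $p$ and zero
$A$-periods. A section of the Hodge bundle has an expansion
\[\sum_{k\ge1}\lambda_ky^{k-1}dy+\sum_{k\ge1}\kappa_kx^{k-1}dx\]
on the neck. On the side of $Y$ it therefore equals
$\sum A_i\theta_i-\sum\lambda_kt^k\eta_k$, where the $A_i$ are its
$A$-periods. Indeed the difference extends holomorphically to $Y$ and
has no $A$-periods.

Choose a frame of the Hodge bundle consisting of $g-3$ sections equal
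to $\theta_i+O(t)$ on the side of $Y$, and three sections $\alpha_j$
with all $A_i=0$ and coefficients $\lambda_{jk}$. On $t=0$ the
$\alpha_j$ form a basis of $H^0(\omega_Z)$. At the origin we may take
their orders at $q$ to be $0,2,4$, and so may normalize them by
\[\lambda_{11}=\lambda_{23}=1,\qquad
\lambda_{21}=\lambda_{31}=\lambda_{33}=0.\]
The functions $\lambda=\lambda_{22}$ and $\lambda'=\lambda_{32}$ vanish
at the origin, and near $D$
\begin{gather*}
-\alpha_1/t=\eta_1+O(t),\\
-\alpha_2/t^2=\lambda\eta_2+t(\eta_3+O(t)),\qquad
-\alpha_3/t^2=\lambda'\eta_2+O(t^2).
\end{gather*}

At the origin the $g-2$ differentials $\theta_i,\eta_1$ span
$H^0(\omega_Y(2p))$, whose image in $\omega|_D$ has corank
$h^0(D-2p)=1$. Choose $d-1$ of the corresponding sections that are
independent on $D$, and let $\mu$ generate their annihilator in
$(\omega|_D)^*$. Off $t=0$ the Brill--Noether degeneracy scheme is
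defined by the values of $\mu$ on the remaining $c$ sections. These
have the form
\[e_1,\dots,e_{c-2},\qquad\lambda u_2+tu_3,\qquad\lambda'u_2+t^2w,\]
where $u_2=\mu(\eta_2)$ and $u_3=\mu(\eta_3)+O(t)$. On $t=0$, the $e_i$
vanish exactly when $\mu$ is the polar part of a function in
$H^0(Y,\OO(D))$ ramified at $p$. By the residue theorem, $-u_k$ is then
its coefficient of $x^k$. At the origin this function has index $4$ at
$p$, so $u_2=u_3=0$ there.

Let $J=(e_1,\dots,e_{c-2})+I$, where $I$ is generated by the
$2\times2$ minors of
\[\begin{pmatrix}\lambda&\lambda'&-t\\ u_3&tw&u_2\end{pmatrix}.\]
Two of the minors are the equations above, and $t$ times the third is a
combination of them. So $J$ defines the degeneracy scheme off $t=0$.

\emph{Codimension.} Counting branch points modulo affine maps of the
target shows that $V(J)$ has codimension at least $c$ off $t=0$. The
same count applies to triples $(Y,p,D)$ admitting a nonconstant
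function in $H^0(\OO(D))$ with index at least $k$ at $p$. They depend
on at most $2g(Y)+2d-k-2$ parameters, while $\dim H_Y=3g(Y)-2+d$. So
they have codimension at least $c-4+k$. On $t=0$, the set $V(J)$ is
given by $e_i=\lambda u_2=\lambda'u_2=\lambda'u_3=0$, and is covered by
three loci:
\begin{itemize}
\item $u_2=u_3=0$, where the index is at least $4$;
\item $u_2=\lambda'=0$, where the index is at least $3$ and $q$ is a
Weierstrass point, a condition of codimension $1$ in $H_Z$;
\item $\lambda=\lambda'=0$, where the index is at least $2$ and
$h^0(2q)=2$, a condition of codimension $2$ in $H_Z$.
\end{itemize}
Each has codimension at least $c$ in $\{t=0\}$.

It follows that $J$ has codimension $c$, that $I$ has codimension $2$,
and that the $e_i$ form a regular sequence on the Cohen--Macaulay ring
$\OO_H/I$. So $\OO_H/J$ is Cohen--Macaulay and $t$ is not a zero
divisor in it. Thus $V(J)$ is the schematic closure of its part off the
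boundary. The tensor product of the resolution of $\OO_H/I$ with the
Koszul complex of the $e_i$ is a minimal resolution of $\OO_H/J$. Hence
$J$ needs exactly $c+1$ generators.

\emph{Conclusion.} Suppose a bundle map as in the statement had no
boundary component in its degeneracy locus. Its degeneracy scheme would
have codimension $c$, so would be Cohen--Macaulay, and would therefore
equal $V(J)$. Let $k\ge1$ be the corank of the map at the origin. Then
$J$ would be the ideal of maximal minors of a $k\times(k+c-1)$ matrix
with entries in the maximal ideal, and would need $\binom{k+c-1}k$
generators. This number is $c$ for $k=1$, and is at least
$c(c+1)/2>c+1$ for $k\ge2$. This is a contradiction.
\end{proof}

\begin{rem}
In Theorem \ref{nomap} the boundary of $H$ is a smooth divisor and $D$
avoids the node. So $H$ is unchanged by blowing up boundary strata or
loci of schemes meeting the nodes, and the obstruction survives all
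such modifications. It does not rule out computing the class of the
$d$-gonal locus by subtracting the extraneous components.
\end{rem}

\end{document}
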